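\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[A short disproof of the Laptev--Safronov conjecture]{A short disproof of the Laptev--Safronov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 47A10.}

\begin{abstract}
We give a half-page proof of the theorem of B\"ogli and Cuenin (Comm.\ Math.\ Phys., 2023) that the Laptev--Safronov conjecture fails for every $q>(d+1)/2$. It rests on the fact that the free resolvent, followed by complex conjugation, is a symmetric operator over the reals. The same argument shows that the Birman--Schwinger bound for complex potentials is always attained.
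\end{abstract}

\maketitle

\section{Introduction}

Let $H_V=-\Delta+V$ act in $L^2(\R^d)$, $d\geq 2$, where $V$ may take complex values. Laptev and Safronov \cite{LS} conjectured that for $d/2<q\leq d$ all eigenvalues $z\in\C\setminus\R_+$ of $H_V$ obey
\begin{align}\label{LS}
|z|^{q-\frac d2}\leq D_{q,d}\|V\|_q^q.
\end{align}
The model is the one-dimensional inequality of Abramov, Aslanyan and Davies \cite{AAD}. Frank \cite{F1} proved \eqref{LS} for $q\leq (d+1)/2$, and B\"ogli \cite{B} showed that it fails for $q>d$. For $q>(d+1)/2$, Frank and Simon \cite{FS}, building on work of Ionescu and Jerison \cite{IJ}, found embedded eigenvalues that violate \eqref{LS}. The conjecture itself was disproved by B\"ogli and Cuenin \cite{BC}; see \cite{S} for a recent survey. The purpose of this note is to give a simpler proof of their result. For $\eps>0$ put $z_\eps=1+\I\eps$ and
\begin{align*}
T_\eps=\{(x_1,x')\in\R\times\R^{d-1}:\ |x_1|<\eps^{-1},\ |x'|<\eps^{-1/2}\},\qquad \chi_\eps=\mathbf{1}_{T_\eps}.
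\end{align*}

\begin{theorem}[{\cite[Th.~1]{BC}}]\label{thm main}
Let $d\geq 2$. There is a constant $C_d$ such that for every $0<\eps\leq 1$ there is a potential $V_\eps$ with $|V_\eps|\leq C_d\,\eps\chi_\eps$ for which $z_\eps$ is an eigenvalue of $H_{V_\eps}$. For every $q>(d+1)/2$ these potentials satisfy
\begin{align*}
\lim_{\eps\to 0}\frac{|z_\eps|^{q-\frac d2}}{\|V_\eps\|_q^q}=+\infty.
\end{align*}
\end{theorem}

The introduction of \cite{BC} displays the pointwise bound without $C_d$, but the proof there also yields such a constant. It cannot be omitted, although it can be brought arbitrarily close to $1$ by enlarging the tube (Proposition~\ref{prop constant}).

As in \cite{BC}, the same potentials saturate two substitutes for \eqref{LS}, namely
\begin{align*}
\dist(z,\R_+)^{q-\frac{d+1}2}|z|^{\frac12}\lesssim\|V\|_q^q\quad (q\geq\tfrac{d+1}2)\qquad\text{and}\qquad |z|^{\frac12}\lesssim F_V(\im\sqrt z),
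\end{align*}
which are due to Frank \cite{F3} and Cuenin \cite{C}, respectively. Here $\im\sqrt z>0$ and
\begin{align*}
F_V(E)=\sup_{y\in\R^d}\int |V(x)|^{\frac{d+1}2}\e^{-E|x-y|}\,\rd x.
\end{align*}

\begin{theorem}[{\cite[Th.~2, 3]{BC}}]\label{thm sharp}
Let $q\geq (d+1)/2$. Uniformly in $0<\eps\leq1$ and $L\geq 1$,
\begin{align*}
\frac{\dist(z_\eps,\R_+)^{q-\frac{d+1}2}|z_\eps|^{\frac12}}{\|V_\eps\|_q^q}\gtrsim 1,\qquad
\frac{|z_\eps|^{\frac12}}{F_{V_\eps}(L\im\sqrt{z_\eps})}\gtrsim L.
\end{align*}
\end{theorem}

Our argument also determines exactly how large a potential must be in order to produce a given eigenvalue. We have not found the following statement in the literature. Write $R(z)=(-\Delta-z)^{-1}$, and let $L^\infty_c$ be the space of bounded functions with compact support.

\begin{theorem}\label{thm exact}
Let $z\in\C\setminus\R_+$, $1\leq q<\infty$ and $p=2q/(q+1)$. Then
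\begin{align*}
\inf\{\|V\|_q:\ V\in L_c^\infty,\ z\text{ is an eigenvalue of }H_V\}=\frac1{N_p(z)},
\end{align*}
where $1/\infty=0$ and
\begin{align*}
N_p(z)=\sup\Big\{\Big|\int f\,R(z)f\Big|:\ f\in L^\infty_c,\ \|f\|_p=1\Big\}.
\end{align*}
\end{theorem}

By polarization, $N_p(z)\leq\|R(z)\|_{p\to p'}\leq 2N_p(z)$. Thus $L^q$ bounds for eigenvalues are equivalent to $L^p\to L^{p'}$ bounds for the free resolvent.

We end the introduction with the idea of the proof and its sources. It is easy to make the norm of a Birman--Schwinger operator large, but an eigenvalue requires a large spectral radius. B\"ogli and Cuenin get around this gap by replacing $R(z)$ with its imaginary part. They take a real eigenfunction of $\chi_\eps\im R(z_\eps)\chi_\eps$, build the potential from it, and bound the eigenvalue from below by rescaling and passing to a strong operator limit. We observe that there is no gap if one is free to choose the phase of $V$. Since $R(z)$ equals its transpose, the map $f\mapsto\chi\overline{R(z)f}$ is symmetric over $\R$, so its norm is the modulus of an eigenvalue. This gives a solution of
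\begin{align*}
(-\Delta-z)\psi=\mu^{-1}\chi\overline\psi,
\end{align*}
which is a Schr\"odinger equation because $|\overline\psi|=|\psi|$. As we work with the resolvent itself, the norm is bounded from below simply by applying $-\Delta-z$ to a test function. We need no auxiliary operator $\im R(z)$, no limit operator and no regularity theory. Nothing is lost in the constants, and $|V_\eps|$ turns out to be constant on the tube.

The tube, which comes from Knapp's example in Fourier restriction theory, and the plan of reading off $V$ from an eigenfunction of a compact operator are taken from \cite{BC}. The closest precursor of Lemma~\ref{lemma potential} below is the proposition in \cite[Sect.~3]{BC}, which is derived there from the construction just described. Antilinear eigenvalue problems for complex symmetric matrices go back to Takagi \cite{T}. Prodan, Garcia and Putinar \cite{PGP} used them to estimate resolvent norms of Schr\"odinger operators; see also \cite{GPP}. A matrix analog of our observation is known in control theory, where it says that the structured singular value of a complex symmetric matrix equals its norm \cite{YK}.

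\medskip
\noindent
\textbf{Organization of the paper.}
Section~\ref{sect example} contains the complete proofs of Theorems~\ref{thm main} and~\ref{thm sharp}. Section~\ref{sect optimal} is a supplement on optimal constants and includes the proof of Theorem~\ref{thm exact}.

\medskip
\noindent
\textbf{Notation.}
We write $H_0=-\Delta$ and $\R_+=[0,\infty)$. All potentials we construct are bounded, so $H_V$ has domain $H^2(\R^d)$. The $L^q$ norm is $\|\cdot\|_q$, while $\|\cdot\|$ is the $L^2$ norm or the corresponding operator norm. Functions in $L^2(U)$ are extended by zero to $\R^d$, and integrals are over $\R^d$. Constants implied by $\lesssim$ and $\gtrsim$ depend only on $d$ and $q$.

\section{Construction of the counterexample}\label{sect example}

We use two textbook facts (see e.g.\ \cite[Ch.~6 and 9]{Br}). The first is Rellich's theorem: for a bounded open set $U$, restriction from $H^1(\R^d)$ to $L^2(U)$ is compact. The second is that a compact symmetric operator $A\neq0$ on a real Hilbert space has $\|A\|$ or $-\|A\|$ as an eigenvalue.

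\begin{lemma}\label{lemma potential}
Let $z\in\C\setminus\R_+$, let $U\subset\R^d$ be bounded and open, and let $\chi=\mathbf 1_U$. Suppose that $\|(H_0-z)u\|\leq\delta\|u\|$ for some nonzero $u\in C_0^\infty(U)$. Then $z$ is an eigenvalue of $H_V$ for some $V$ with $|V|\leq\delta\chi$.
\end{lemma}

\begin{proof}
Let $R=R(z)$, which is bounded from $L^2(\R^d)$ to $H^2(\R^d)$. Regard the complex-valued functions in $L^2(U)$ as a real Hilbert space with inner product $(f,g)=\re\int f\overline g$, and define a real-linear operator on it by
\begin{align*}
Af=\chi\,\overline{Rf}.
\end{align*}
It is compact by Rellich's theorem. It is symmetric, since writing $g=(H_0-z)Rg$ and integrating by parts gives
\begin{align*}
(Af,g)=\re\int g\,Rf=\re\int(\nabla Rg\cdot\nabla Rf-z\,Rg\,Rf).
\end{align*}
It maps $(H_0-z)u\in L^2(U)$ to $\overline u$, so $\|A\|\geq1/\delta$. Hence $Af=\mu f$ for some $f\neq0$ and some real $\mu$ with $|\mu|\geq1/\delta$. The function $\psi=Rf\in H^2(\R^d)$ is nonzero and satisfies
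\begin{align*}
(H_0-z)\psi=f=\mu^{-1}\chi\overline\psi.
\end{align*}
Thus $H_V\psi=z\psi$ for $V=-\mu^{-1}\chi\,\overline\psi/\psi$, where $\overline\psi/\psi$ is set equal to $1$ wherever $\psi=0$. Finally, $|V|=|\mu|^{-1}\chi\leq\delta\chi$.
\end{proof}

\begin{lemma}\label{lemma quasimode}
There is a constant $C_d$ such that for every $0<\eps\leq1$ there is a nonzero $u_\eps\in C_0^\infty(T_\eps)$ with $\|(H_0-z_\eps)u_\eps\|\leq C_d\,\eps\|u_\eps\|$.
\end{lemma}

\begin{proof}
Fix $\phi\in C_0^\infty(T_1)$ with $\|\phi\|=1$, and let $u_\eps(x)=\e^{\I x_1}\phi(y)$, where $y=(\eps x_1,\eps^{1/2}x')$. Then
\begin{align*}
(H_0-z_\eps)u_\eps(x)=-\eps\,\e^{\I x_1}\big(\I\phi+2\I\partial_{y_1}\phi+\Delta_{y'}\phi+\eps\partial_{y_1}^2\phi\big)(y).
\end{align*}
Changing variables from $x$ to $y$ in both norms, we obtain the claim with $C_d=1+2\|\partial_{y_1}\phi\|+\|\Delta_{y'}\phi\|+\|\partial_{y_1}^2\phi\|$.
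\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
Lemmas~\ref{lemma potential} and~\ref{lemma quasimode}, with $U=T_\eps$ and $\delta=C_d\eps$, provide $V_\eps$. Since $T_\eps$ has measure $|T_1|\eps^{-(d+1)/2}$,
\begin{align}\label{Lq}
\|V_\eps\|_q^q\leq C_d^q|T_1|\,\eps^{q-\frac{d+1}2}.
\end{align}
For $q>(d+1)/2$ the right side tends to zero as $\eps\to0$, while $|z_\eps|\to1$. \qed

\subsection{Proof of Theorem \ref{thm sharp}}
The first inequality follows from \eqref{Lq}, because $\dist(z_\eps,\R_+)=\eps$ and $|z_\eps|\geq1$. For the second, use $|x-y|\geq|x_1-y_1|$ and integrate over the cross section of the tube to get
\begin{align*}
F_{V_\eps}(E)\lesssim\eps^{\frac{d+1}2}\eps^{-\frac{d-1}2}\int_\R\e^{-E|t|}\,\rd t=\frac{2\eps}E.
\end{align*}
It remains to note that $\im\sqrt{z_\eps}=\eps/(2\re\sqrt{z_\eps})\geq\eps/3$. \qed

\section{Optimal bounds}\label{sect optimal}

\subsection{The constant in the pointwise bound}
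In \cite[Sect.~4]{BC} it is shown that on the larger tube $T_{\eps/M}$ the constant $C_d$ can be replaced by $1+\mathcal O(M^{-2+\eta})$, for any $\eta>0$. The two lemmas above give this with $\eta=0$.

\begin{prop}\label{prop constant}
Let $0<\eps\leq1$ and $M\geq1$. Then $z_\eps$ is an eigenvalue of $H_V$ for some $V$ with $|V|\leq(1+C_d^2M^{-2})^{1/2}\eps\chi_{\eps/M}$. On the other hand, every bounded $V$ for which $z_\eps$ is an eigenvalue of $H_V$ satisfies $\|V\|_\infty>\eps$.
\end{prop}

\begin{proof}
Since $H_0$ is self-adjoint,
\begin{align}\label{pyth}
\|(H_0-z_\eps)v\|^2=\|(H_0-1)v\|^2+\eps^2\|v\|^2,\qquad v\in H^2(\R^d).
\end{align}
Let $\tau=\eps/M$. Lemma~\ref{lemma quasimode} and \eqref{pyth}, both with $\tau$ in place of $\eps$, give $\|(H_0-1)u_\tau\|\leq C_d\tau\|u_\tau\|$. By \eqref{pyth}, Lemma~\ref{lemma potential} therefore applies with $z=z_\eps$, $U=T_\tau$ and $\delta^2=C_d^2\tau^2+\eps^2$. This proves the first claim. If $H_V\psi=z_\eps\psi$ with $\psi\neq0$, then $\|V\psi\|=\|(H_0-z_\eps)\psi\|>\eps\|\psi\|$, by \eqref{pyth} and because $H_0$ has no eigenvalues.
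\end{proof}

\subsection{A converse to the Birman--Schwinger bound}
The necessity part of the next statement is the usual starting point for eigenvalue bounds, as in \cite{AAD,F1}. The sufficiency part is Lemma~\ref{lemma potential} with a weight.

\begin{prop}\label{prop converse}
Let $z\in\C\setminus\R_+$, $0\leq w\in L^\infty_c$ and $K=wR(z)w$. Then $z$ is an eigenvalue of $H_V$ for some $V$ with $|V|\leq w^2$ if and only if $\|K\|\geq1$. Moreover,
\begin{align}\label{norm K}
\|K\|=\sup\Big\{\Big|\int hKh\Big|:\ h\in L^\infty_c,\ \|h\|=1\Big\}.
\end{align}
\end{prop}

\begin{proof}
Suppose that $V=bw^2$ with $|b|\leq1$ and that $H_V\psi=z\psi$, $\psi\neq0$. Then $\psi=-R(z)V\psi$, so $h=w\psi$ is nonzero and satisfies $h=-K(bh)$. Hence $\|K\|\geq1$.

As in the proof of Lemma~\ref{lemma potential}, the operator $Ah=\overline{Kh}$ is compact and symmetric on $L^2(\R^d)$, viewed as a real Hilbert space, and $\|A\|=\|K\|$. If $\|K\|\geq1$, choose $h\neq0$ with $Ah=\mu h$ and $|\mu|\geq1$, and set $\psi=R(z)wh$. Then $w\overline\psi=\mu h\neq0$ and $(H_0-z)\psi=\mu^{-1}w^2\overline\psi$, so we may take $V=-\mu^{-1}w^2\,\overline\psi/\psi$.

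The right side of \eqref{norm K} is at most $\|K\|$. Since $L^\infty_c$ is dense in $L^2$ and $A$ is symmetric, it is at least $\sup_{\|h\|=1}|(Ah,h)|=\|A\|$.
\end{proof}

\begin{rem}
Proposition~\ref{prop converse} holds for any self-adjoint $H_0$ that commutes with complex conjugation and any $z$ in its resolvent set such that $w(H_0-z)^{-1}$ is compact. Indeed, the first assumption implies $\int g\,(H_0-z)^{-1}f=\int f\,(H_0-z)^{-1}g$, and the proof uses nothing else about the Laplacian.
\end{rem}

\subsection{Proof of Theorem \ref{thm exact}}
Note that $1/p=1/2+1/(2q)$ and $(2-p)q=p$. Suppose that $V\in L_c^\infty$ and that $z$ is an eigenvalue of $H_V$, and put $w=|V|^{1/2}$. Proposition~\ref{prop converse} and H\"older's inequality give
\begin{align*}
1\leq\|K\|\leq N_p(z)\sup_{\|h\|=1}\|wh\|_p^2\leq N_p(z)\|V\|_q.
\end{align*}
Conversely, let $f\in L^\infty_c$ with $\|f\|_p=1$ and $t=|\int fR(z)f|>0$. Put $w=t^{-1/2}|f|^{1-p/2}$ and $h=|f|^{p/2-1}f$, with $h=0$ where $f=0$. Then $\|h\|=1$ and $wh=t^{-1/2}f$, so $\|K\|\geq|\int hKh|=1$. By Proposition~\ref{prop converse}, $z$ is an eigenvalue of $H_V$ for some $V\in L^\infty_c$ with $\|V\|_q\leq\|w^2\|_q=1/t$. Taking the supremum of $t$ over all such $f$ finishes the proof. \qed

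\end{document}
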